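\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\subf}{\mathrm{sf}}
\newcommand{\kxs}{\mathrm{K4\times S5}}
\newcommand{\sxs}{\mathrm{S4\times S5}}
\newcommand{\ssl}{\mathrm{SSL}}
\newcommand{\ESPACE}{\mathrm{ESPACE}}
\newcommand{\EXPSPACE}{\mathrm{EXPSPACE}}
\newcommand{\toD}{\stackrel{\Diamond}{\to}}
\newcommand{\toL}{\stackrel{L}{\to}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\alg}{\mathit{alg}}
\newcommand{\ALG}{\mathit{ALG}}

\title{A Short Proof that the Logics $\kxs$ and $\sxs$ and the Logic of
Subset Spaces are in $\ESPACE$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
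\maketitle

\begin{abstract}
Hertling and Krommes proved that satisfiability of a formula of length $n$ can
be decided in space $O(n\cdot 2^{3n})$ for the product logic $\kxs$, and in
space $O(n\cdot 2^{2n})$ for $\sxs$ and for the subset space logic $\ssl$.
We give a much shorter proof, which yields the bound $O(2^{2n})$ for all three
logics. It replaces their combinatorial analysis of the recursion depth by one
observation: if witnesses are chosen maximal, then no set of subformulas has to
be witnessed twice on a branch.
\end{abstract}

\noindent{\bf Keywords:} products of modal logics, subset space logic,
satisfiability, space complexity, maximal points

\section{Introduction}

A classical theorem of Ladner~\cite{Ladner} says that satisfiability in the
modal logic $\mathrm{S4}$ can be decided in polynomial space. Adding an
$\mathrm{S5}$-modality that interacts with the transitive one makes the problem
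exponentially harder. Three well-known logics of this kind are the products
$\kxs$ and $\sxs$ and the logic $\ssl$ of subset spaces. The subject of this
note is the following result.

\begin{theorem}[Hertling and Krommes~\cite{HK1}]\label{thm:main}
For each of $\kxs$, $\sxs$, and $\ssl$, the satisfiability problem, and hence
the logic itself, belongs to $\ESPACE$.
\end{theorem}

We recall the background. The complexity of $\sxs$ was raised as a question by
Marx~\cite{Marx}, and that of both products in \cite[Problem~6.67]{GKWZ}. For a
long time the best upper bound was nondeterministic doubly exponential time,
which comes from models of doubly exponential size; see
\cite[Theorems~5.27 and~5.28]{GKWZ} and, for $\ssl$, \cite{DMP}. Hertling and
Krommes settled the question by proving Theorem~\ref{thm:main} and, in a
companion paper~\cite{HK2}, $\EXPSPACE$-hardness of all three logics.

Their proof of the upper bound is the only earlier one known to us. It analyses
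a recursive search, with a loop check in the style of Ladner, for a tableau
built from ``clouds''. The hard part is to show that \emph{every} branch of the
search is short. For this they estimate the lengths of chains in relations on
power sets, and then the time a branch can stay in one cluster
\cite[Sections~4 and~8]{HK1}. Their better bound for $\sxs$ and $\ssl$ needs a
further counting argument \cite[Section~9]{HK1}.

We cut the search off at a fixed depth. Then it is enough to show that
\emph{some} successful search has short branches, and this takes a few lines
(Lemma~\ref{lem:complete}). The chain estimates, the partial tableaux
of~\cite{HK1}, and the counting argument all become unnecessary, and the space
bound improves.

The ingredients have the following origins. The clouds, their ordering, and
their correspondence with models are those of \cite[Sections~5 and~6]{HK1} in a
condensed form; they are close to the quasistates of~\cite{GKWZ}. Apart from the
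cut-off, the algorithm is also essentially that of~\cite{HK1}. Choosing maximal
witnesses in a transitive frame is Fine's method of maximal points~\cite{Fine},
which has been used for other two-dimensional logics, for instance
in~\cite{Gabelaia}. Our contribution is to apply this method to the finite frame
of clouds in order to bound the depth of the search. No result of~\cite{HK1} is
used in the proof.

Section~\ref{sec:def} fixes the three problems, Section~\ref{sec:overview}
states the precise bound, and the remaining sections prove it. Space is measured
on deterministic multi-tape Turing machines, and $\ESPACE$ is the class of
languages decidable in space $2^{O(n)}$. It is closed under complement.

\section{The Satisfiability Problems of the Three Logics}\label{sec:def}

\subsection{Formulas}

\emph{Bimodal formulas} are built from propositional variables by $\neg$,
$\wedge$, and two unary operators $\Box$ and $K$. Variables carry binary
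indices, so formulas are strings over a finite alphabet. We write
$\subf(\varphi)$ for the set of subformulas of $\varphi$. Its size is at most
the length of $\varphi$.

\subsection{Models and Satisfiability}

\begin{definition}[Models]
A \emph{model} $(W,\toD,\toL,\sigma)$ consists of a nonempty set $W$, a
transitive relation $\toD$ on $W$, an equivalence relation $\toL$ on $W$, and a
map $\sigma$ from variables to subsets of $W$. We consider the following
properties.
\begin{itemize}
\item \emph{Left commutativity:} if $w\toD v\toL v'$, then $w\toL w'\toD v'$ for
some $w'$.
\item \emph{Right commutativity:} if $w\toL w'\toD v'$, then $w\toD v\toL v'$
for some $v$.
\item \emph{Persistence:} if $w\toD v$, then
$w\in\sigma(A)\iff v\in\sigma(A)$ for all variables $A$.
\end{itemize}
A \emph{$\kxs$-model} is a model with left and right commutativity. An
\emph{$\sxs$-model} is a $\kxs$-model in which $\toD$ is reflexive. An
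\emph{$\ssl$-model} is a model with left commutativity and persistence in which
$\toD$ is reflexive.
\end{definition}

A variable $A$ is true at the points of $\sigma(A)$, and $\neg,\wedge$ have
their usual meaning. The formula $\Box\chi$ is true at $w$ if $\chi$ is true at
all $v$ with $w\toD v$, and $K\chi$ is true at $w$ if $\chi$ is true at all $v$
with $w\toL v$. For $X\in\{\kxs,\sxs,\ssl\}$, a formula is
\emph{$X$-satisfiable} if it is true at some point of some $X$-model.

These are the notions of satisfiability used in~\cite{HK1}, and they agree with
the original ones. A formula is $\kxs$-satisfiable ($\sxs$-satisfiable) exactly
if it is satisfiable in the product of a transitive (reflexive and transitive)
frame with an $\mathrm{S5}$-frame \cite[Theorem~7.12]{GS}. It is
$\ssl$-satisfiable exactly if it is satisfiable in a subset space~\cite{DMP}.

\section{A Sharper Result and the Plan of the Proof}\label{sec:overview}

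We prove the following theorem. It implies Theorem~\ref{thm:main}, as well as
the bounds $O(n\cdot2^{3n})$ for $\kxs$ and $O(n\cdot2^{2n})$ for $\sxs$ and
$\ssl$ of \cite[Theorem~3.1]{HK1}.

\begin{theorem}\label{thm:bound}
For each $X\in\{\kxs,\sxs,\ssl\}$, the $X$-satisfiability of a bimodal formula
of length $n$ can be decided in space $O(2^{2n})$.
\end{theorem}

From now on we fix $X$ and a formula $\varphi$ of length $n$, and we put
\[ N:=2^{|\subf(\varphi)|}\le 2^n . \]
The proof has three steps.
\begin{itemize}
\item Satisfiability of $\varphi$ amounts to the existence of a tableau made of
clouds, each of which can be stored in $N$ bits (Sections~\ref{sec:tab}
and~\ref{sec:models}).
\item A recursive search of depth $N$ decides whether such a tableau exists
(Section~\ref{sec:alg}). This is the new step.
\item The stack of this search takes $O(N^2)$ bits (Section~\ref{sec:space}).
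\end{itemize}

\section{The Definition of Tableaux}\label{sec:tab}

A type describes a point of a model, and a cloud describes a $\toL$-class.

\begin{definition}[Types and Clouds]\label{def:cloud}
A \emph{type} is any subset of $\subf(\varphi)$; so there are $N$ types. For
types $t,u$ we write $t\preccurlyeq u$ if
\begin{itemize}
\item $\Box\chi\in t$ implies $\Box\chi\in u$ and $\chi\in u$, and
\item in the case $X=\ssl$, the types $t$ and $u$ contain the same variables.
\end{itemize}
A \emph{cloud} is a set $C$ of types such that every $t\in C$ satisfies the
following conditions, for all formulas in $\subf(\varphi)$ of the indicated
forms.
\begin{enumerate}
\item[(a)] $\neg\chi\in t$ iff $\chi\notin t$, and $(\chi\wedge\psi)\in t$ iff
$\chi,\psi\in t$.
\item[(b)] $K\chi\in t$ iff $\chi\in u$ for all $u\in C$.
\item[(c)] In the cases $X\ne\kxs$, we have $t\preccurlyeq t$.
\end{enumerate}
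For clouds $C,D$ we write $C\le D$ if
\begin{enumerate}
\item[(L)] for each $u\in D$ there is $t\in C$ with $t\preccurlyeq u$, and
\item[(R)] in the cases $X\neq\ssl$, for each $t\in C$ there is $u\in D$ with
$t\preccurlyeq u$.
\end{enumerate}
\end{definition}

The relation $\preccurlyeq$ is clearly transitive, and therefore so is $\le$.
For $X=\kxs$ they need not be reflexive.

\begin{definition}[Tableaux]
A \emph{demand} of a cloud $C$ is a pair $(t,\chi)$ with $t\in C$ and
$\Box\chi\in\subf(\varphi)\setminus t$. A cloud $D$ \emph{meets} this demand of
$C$ if $C\le D$ and some $u\in D$ satisfies $t\preccurlyeq u$ and
$\chi\notin u$. A \emph{tableau} is a set $\T$ of clouds such that every demand
of a member of $\T$ is met by a member of $\T$.
\end{definition}

\section{Tableaux and Models}\label{sec:models}

\begin{proposition}\label{prop:models}
The formula $\varphi$ is $X$-satisfiable if and only if there are a tableau
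$\T$, a cloud $C\in\T$, and a type $t\in C$ with $\varphi\in t$.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ is true at some point of an $X$-model. For each point
$w$, let $t_w$ be the set of subformulas of $\varphi$ true at $w$, and let
$C_w:=\{t_{w'}\mid w\toL w'\}$. Note that $C_w$ depends only on the $\toL$-class
of $w$. If $w\toD v$, then $t_w\preccurlyeq t_v$, by transitivity and, for
$\ssl$, persistence. Each $C_w$ is a cloud: (a) and (b) restate truth
conditions, and (c) follows from reflexivity.

Moreover, $w\toD v$ implies $C_w\le C_v$. Indeed, if $v\toL v'$, left
commutativity gives $w'$ with $w\toL w'\toD v'$, which proves (L). If
$X\neq\ssl$ and $w\toL w'$, right commutativity applied to $w'\toL w\toD v$
gives $v'$ with $w'\toD v'\toL v$, which proves (R).

Let $(t_{w'},\chi)$, where $w\toL w'$, be a demand of $C_w=C_{w'}$. Then $\chi$
is false at some $v$ with $w'\toD v$, and $C_v$ meets the demand. So the clouds
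$C_w$ form a tableau, and $\varphi\in t_w\in C_w$ for some $w$.

Conversely, given a tableau $\T$ as in the statement, define
\begin{align*}
W&:=\{(C,t)\mid t\in C\in\T\}, &
(C,t)\toD(D,u)&:\iff C\le D\text{ and }t\preccurlyeq u,\\
\sigma(A)&:=\{(C,t)\in W\mid A\in t\}, &
(C,t)\toL(D,u)&:\iff C=D .
\end{align*}
Then $\toD$ is transitive and $\toL$ is an equivalence relation. If
$(C,t)\toD(D,u)\toL(D,u')$, then (L) gives $t'\in C$ with $(C,t')\toD(D,u')$.
This is left commutativity. For $X\ne\ssl$, right commutativity follows in the
same way from (R). For $X\ne\kxs$, condition (c) gives $t\preccurlyeq t$ for all
$t\in C$ and hence $C\le C$, so $\toD$ is reflexive. For $X=\ssl$, persistence
is part of the definition of $\preccurlyeq$. Thus we have an $X$-model.

We show by induction that $\psi\in\subf(\varphi)$ is true at $(C,t)$ iff
$\psi\in t$. For variables this is the definition of $\sigma$, for $\neg$ and
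$\wedge$ it follows from (a), and for $K$ from (b). Let $\psi=\Box\chi$. If
$\psi\in t$, then $\chi\in u$ whenever $(C,t)\toD(D,u)$. If $\psi\notin t$, then
some $D\in\T$ meets the demand $(t,\chi)$ of $C$, so $(C,t)\toD(D,u)$ for some
$u\in D$ with $\chi\notin u$. In both cases the induction hypothesis gives the
claim. In particular, $\varphi$ is true at some point.
\end{proof}

\section{The Tableau Algorithm}\label{sec:alg}

\begin{definition}[The Procedure $\alg$ and the Algorithm $\ALG$]
Let $C_0,\dots,C_m$ be clouds, where $0\le m\le N$. The procedure
$\alg(C_0,\dots,C_m)$ returns ``yes'' if each demand of $C_m$ is met by some
cloud $D$ such that
\begin{enumerate}
\item[(I)] $D$ is one of $C_0,\dots,C_m$, or
\item[(II)] $m<N$ and $\alg(C_0,\dots,C_m,D)$ returns ``yes''.
\end{enumerate}
Otherwise it returns ``no''. The algorithm $\ALG$ accepts $\varphi$ if
$\alg(C_0)$ returns ``yes'' for some cloud $C_0$ that contains a type $t$ with
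$\varphi\in t$.
\end{definition}

The test $m<N$ guarantees termination. The next two lemmas show that the
procedure is correct.

\begin{lemma}\label{lem:sound}
If $\alg(C_0)$ returns ``yes'', then $C_0$ belongs to a tableau.
\end{lemma}

\begin{proof}
Call a nonempty sequence of clouds \emph{successful} if $\alg$ returns ``yes''
on it and on all its nonempty initial segments. Let $\T$ be the set of clouds
occurring in successful sequences. Then $C_0\in\T$. Any $C\in\T$ is the last
entry of a successful sequence. Each demand of $C$ is therefore met by a cloud
$D$ that occurs in this sequence or extends it to a successful sequence. In both
cases $D\in\T$. So $\T$ is a tableau.
\end{proof}

\begin{lemma}\label{lem:complete}
If $C_0$ belongs to a tableau $\T$, then $\alg(C_0)$ returns ``yes''.
\end{lemma}

\begin{proof}
For a type $u$, let $\T_u:=\{D\in\T\mid u\in D\}$. Call $D\in\T_u$
\emph{$u$-maximal} if $D\le E$ implies $E\le D$ for all $E\in\T_u$. Since $\T_u$
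is finite and $\le$ is transitive, every $D\in\T_u$ that is not $u$-maximal
satisfies $D\le D'$ for some $u$-maximal $D'$.

Call a sequence $C_0\le C_1\le\dots\le C_m$ in $\T$ \emph{greedy} if there are
pairwise different types $u_1,\dots,u_m$ such that $C_i$ is $u_i$-maximal for
$1\le i\le m$. There are only $N$ types, so $m\le N$. We show by induction on
$N-m$ that $\alg$ returns ``yes'' on every greedy sequence. The case $m=0$ is
the lemma.

Let $(t,\chi)$ be a demand of $C_m$. As $\T$ is a tableau, there are a type $u$
and a cloud $D\in\T_u$ with $t\preccurlyeq u$, $\chi\notin u$, and $C_m\le D$.
By the first paragraph and transitivity, we may take $D$ to be $u$-maximal.
There are two cases.
\begin{enumerate}
\item $u\notin\{u_1,\dots,u_m\}$. Then $C_0,\dots,C_m,D$ is greedy. Hence $m<N$,
and $D$ satisfies (II) by the induction hypothesis.
\item $u=u_i$ for some $i$. From $C_i\le\dots\le C_m\le D$ we get $C_i\le D$.
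Since $C_i$ is $u$-maximal, it follows that $D\le C_i$, and so $C_m\le C_i$. As
$u\in C_i$, the cloud $C_i$ itself meets the demand, and it satisfies (I).
\qedhere
\end{enumerate}
\end{proof}

\section{The Space Used by the Algorithm}\label{sec:space}

\begin{proposition}\label{prop:space}
The algorithm $\ALG$ can be implemented in space $O(N^2+n^2)$.
\end{proposition}

\begin{proof}
The machine first parses $\varphi$ and lists its distinct subformulas, each with
references to its immediate subformulas. This takes space $O(n^2)$. A type is
then a string of $\log_2N$ bits, and a set of types is a string of $N$ bits.

The main loop runs through all $N$-bit strings as candidates for $C_0$, and the
recursion is carried out on a stack. The record for a call
$\alg(C_0,\dots,C_m)$ holds $C_m$, the current demand, and the current candidate
for $D$, which also runs through all $N$-bit strings. The clouds
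$C_0,\dots,C_{m-1}$ are available in the records below it. So there are at most
$N+1$ records of $O(N)$ bits each.

The remaining work is to enumerate demands, to compare $m$ with $N$, and to test
whether a set of types is a cloud, has a member containing $\varphi$, meets a
given demand, or occurs among $C_0,\dots,C_m$. By the definitions, each of these
tasks consists of a fixed number of nested loops over types, subformulas, and
stack positions. This needs a fixed number of counters of $O(n)$ bits, which are
reused.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $\alg(C_0)$ returns ``yes''
exactly if $C_0$ belongs to a tableau. By Proposition~\ref{prop:models}, $\ALG$
therefore accepts $\varphi$ exactly if $\varphi$ is $X$-satisfiable. Since
$N\le2^n$, Proposition~\ref{prop:space} bounds its space by $O(2^{2n})$.
\end{proof}

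\end{document}
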